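# A short proof of the stability of adversarial Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversarial Markov chain follows an ergodic kernel with bounded jumps, except on a bounded set where an adversary chooses its moves. Craiu, Gray, Łatuszyński, Madras, Roberts and Rosenthal showed that such a process is bounded in probability under a small set condition. We prove this by comparing the law of the process with an explicit finite measure, using neither regeneration nor hitting times. The same comparison gives their other two stability theorems. We then recover their application to adaptive MCMC.

## 1. Introduction

This paper concerns a process $\{X_n\}$ that follows an ergodic kernel $P$, with stationary distribution $\pi$, whenever it is outside a bounded set $K$. Inside $K$, an adversary moves it by at most a fixed distance. When does the process stay bounded in probability?

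Craiu et al. [4] showed that it need not, and gave three general sufficient conditions (their Theorems 4, 5 and 7). The main one, on which their applications rest, is the small set condition of Theorem 5. Its proof combines a last-exit decomposition, Nummelin splitting, Kac's formula and a version of Wald's equation. The reversible case needs a further minorization lemma. Later work has relaxed the continuity assumptions in the application [8], treated adaptation on a set under drift conditions [2], and derived containment from boundedness in probability [3]. We know of no other proof of the stability theorem itself.

Our proof rests on one identity. If $\pi_B$ denotes the restriction of $\pi$ to a set $B$, then

$$
m=\sum_{j=0}^{N-1}\pi_{B^c}P^j
\qquad\text{satisfies}\qquad
m-mP=\pi_BP^N-\pi_B .
$$

Outside $B$, the measure $m$ therefore has a surplus $\pi_BP^N$. For a suitable $B\supseteq K$ and $N$, a multiple of this surplus covers everything the adversary can send out of $B$ in one step. By induction, the law of $X_n$ stays below a multiple of $m$ outside $B$. Since $m\le N\pi$, we even get a bound by a multiple of $\pi$.

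Several of the ideas are old. Comparison with a subinvariant measure is standard [6, Chapter 10], and the identity is a relative of Kac's formula [5]. Our Lemma 4 is an inductive form of [4, Lemma 8], and our proof of Theorem 1 is essentially the one in [4]. What we add is the explicit choice of $m$, together with the direct verification in Section 7 that it works.

Two statements in [4] omit a hypothesis that their proofs use. We supply both hypotheses, and Examples 1 and 2 show that the statements are false without them.

Sections 2 and 3 give the setup and results, and Section 4 gives the first example. The proofs are in Sections 5 to 8, and the small set theorem needs only Sections 5 and 7. Section 9 treats adaptive Markov chain Monte Carlo (MCMC).

## 2. Formal setup and assumptions

Let $(\mathcal X,\eta)$ be a metric space with a distinguished point $\mathbf 0$. All subsets below are Borel. Let $P$ be a Markov kernel with stationary probability distribution $\pi$, such that

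$$
\|P^n(x,\cdot)-\pi\|:=\sup_A|P^n(x,A)-\pi(A)|\longrightarrow0,\qquad x\in\mathcal X, \tag{1}
$$

and, for some $0<D<\infty$,

$$
P\bigl(x,\{y:\eta(x,y)\le D\}\bigr)=1,\qquad x\in\mathcal X. \tag{2}
$$

Fix a bounded nonempty set $K$, write $K_r$ for the set of points within distance $r$ of $K$, and put

$$
B=K_D,\qquad C=K_{2D}\setminus K_D .
$$

The adversarial process starts at a point $x_0\in K$ and satisfies

$$
\mathbf P(X_{n+1}\in A\mid X_0,\dots,X_n)=P(X_n,A)\qquad\text{on }\{X_n\notin K\}. \tag{3}
$$

On $\{X_n\in K\}$ we require only that $X_{n+1}\in B$. With $U_L=\{x:\eta(x,\mathbf 0)>L\}$, the process is *bounded in probability* if

$$
\lim_{L\to\infty}\sup_n\mathbf P(X_n\in U_L)=0. \tag{4}
$$

For a finite measure $\sigma$, we write $\sigma P=\int\sigma(dx)P(x,\cdot)$, and $\sigma_A=\sigma(\,\cdot\cap A)$ for the *unnormalized* restriction. Integrating (1) gives

$$
\sigma P^n(A)\longrightarrow\sigma(\mathcal X)\,\pi(A). \tag{5}
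$$

## 3. Main results

The assumptions are labelled as in [4].

### 3.1. The hitting time criterion

**(A1)** There are $M<\infty$ and a probability measure $\mu_*$ with $P(x,A)\le M\mu_*(A)$ for all $x\in B\setminus K$ and $A\subseteq C$.

In [4], $\mu_*$ is also required to be concentrated on $C$. We do not need this.

**(A2)** A Markov chain $\{Y_n\}$ with kernel $P$ and $Y_0\sim\mu_*$ has $\mathbf E(\tau_B)<\infty$, where $\tau_B=\inf\{n\ge0:Y_n\in B\}$.

**Theorem 1** ([4, Theorem 4]). *Assumptions (A1) and (A2) imply (4).*

### 3.2. The small set criterion

**(A3)** There are $n_0\ge1$, $\epsilon>0$ and a probability measure $\nu_*$ with $P^{n_0}(x,\cdot)\ge\epsilon\nu_*$ for all $x\in C$.

**Theorem 2** (cf. [4, Theorem 5]). *Assume (A1), (A3) and $\pi(C)>0$. Suppose that either*

*(a) $\nu_*=\mu_*$, or*

*(b) $P$ is reversible with respect to $\pi$, and $\mu_*=\pi_C/\pi(C)$.*

*Then (4) holds. If also $\pi(B)>0$, there is $H<\infty$, independent of $x_0$ and of the adversary, such that*

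$$
\mathbf P(X_n\in A)\le H\,\pi(A),\qquad n\ge0,\ A\subseteq B^c. \tag{6}
$$

**Remark 1.** The proof in [4] uses both $\pi(B)>0$ and $\pi(C)>0$, through its Lemma 12, although neither appears in the statement. Theorem 2 shows that the first is unnecessary for (4). The second is implicit in (b), and cannot be omitted in (a); see Section 4. The bound (6) is not in [4].

### 3.3. The geometric ergodicity criterion

**(A4)** There are $0<\rho<1$ and a $\pi$-a.e. finite measurable $\xi:\mathcal X\to[1,\infty]$ with $\|P^n(x,\cdot)-\pi\|\le\xi(x)\rho^n$ for all $x$ and $n$.

**(A5)** There is $M<\infty$ with $P(x,A)\le M\pi(A)$ for all $x\in B$ and $A\subseteq K_{2D}$.

**Theorem 3** ([4, Theorem 7]). *Assumptions (A4) and (A5) imply (4).*

## 4. A counterexample when $\pi(C)=0$

**Example 1.** Let $P$ be simple symmetric random walk on $\{0,1,2,\dots\}$, absorbed at $0$. Then (1) holds with $\pi=\delta_0$. Take $K=\{0\}$ and $D=1$, so that $B=\{0,1\}$ and $C=\{2\}$. Since $P(1,\{2\})=P^2(2,\{2\})=1/2$, both (A1) and (A3) hold with $\mu_*=\nu_*=\delta_2$. If the adversary always moves from $0$ to $1$, then $\{X_n\}$ is reflecting random walk, and (4) fails.

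## 5. Two lemmas

Assume (A1). We track the mass outside $B$, and the mass that has just left $B$:

$$
\lambda_n(A)=\mathbf P(X_n\in A\setminus B),\qquad
e_n(A)=\mathbf P(X_n\in B,\ X_{n+1}\in A\setminus B).
$$

The process can leave $B$ only from $B\setminus K$. There it follows $P$, so by (2) it lands in $C$ when it leaves. Hence (3) and (A1) give

$$
\lambda_0=0,\qquad \lambda_{n+1}=(\lambda_nP)_{B^c}+e_n,\qquad e_n\le M\mu_* . \tag{7}
$$

Since $B$ is bounded, (4) says that $\sup_n\lambda_n(U_L)\to0$.

**Lemma 4.** *Let $m$ be a finite measure with $mP+\mu_*\le m$ on $B^c$. Then $\lambda_n\le Mm$ for all $n$, and (4) holds.*

*Proof.* The bound is trivial for $n=0$. If it holds for $n$, then (7) gives $\lambda_{n+1}\le M(mP+\mu_*)\le Mm$ on $B^c$, while $\lambda_{n+1}$ vanishes on $B$. Finally, $m(U_L)\to0$ because $m$ is finite. ∎

The second lemma serves only to cover the degenerate case $\pi(B)=0$, in which the process leaves $B$ at most once.

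**Lemma 5.** *If $\pi(B)=0$ and $\mu_*\ll\pi$, then (4) holds.*

*Proof.* By (7), stationarity and induction, $\lambda_n\ll\pi$. Thus $\lambda_nP(B)=0$, and (7) gives $\lambda_n=\sum_{k<n}e_kP^{n-1-k}$. Comparing total masses shows that $e=\sum_ke_k$ has mass at most $1$. Therefore

$$
\sup_n\lambda_n(U_L)\le\int e(dx)\,\sup_jP^j(x,U_L).
$$

By (1), the integrand tends to $0$ for each $x$ as $L\to\infty$. Dominated convergence finishes the proof. ∎

## 6. Proof of Theorem 1

Let $m(A)=\sum_{j\ge0}\mathbf P(Y_j\in A,\ \tau_B>j)$. Its total mass is $\mathbf E(\tau_B)<\infty$, and the Markov property gives $m=\mu_*+mP$ on $B^c$. Apply Lemma 4. ∎

## 7. Proof of Theorem 2

We have $\mu_*\ll\pi$. This is clear in case (b), and in case (a) it follows from $\pi=\pi P^{n_0}\ge\epsilon\pi(C)\mu_*$. By Lemma 5, we may therefore assume $\pi(B)>0$.

We first find $N\ge1$ and $c>0$ such that

$$
\pi_BP^N\ge c\,\mu_* . \tag{8}
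$$

In case (a), use (5) to choose $k$ with $a:=\pi_BP^k(C)>0$. Then (A3) gives $\pi_BP^{k+n_0}\ge a\epsilon\mu_*$.

In case (b), use (5) to choose $k$ with $a:=\nu_*P^k(B)>0$, and let $N=n_0+k$. Then (A3) gives $P^N(x,B)\ge a\epsilon$ for $x\in C$. By reversibility,

$$
\pi_BP^N(A)=\int_A\pi(dx)\,P^N(x,B)\ge a\epsilon\,\pi(A\cap C)=a\epsilon\,\pi(C)\,\mu_*(A).
$$

So (8) holds in both cases. Now let

$$
m=\frac1c\sum_{j=0}^{N-1}\pi_{B^c}P^j\ \le\ \frac Nc\,\pi .
$$

Telescoping, and then using $\pi_{B^c}=\pi-\pi_B$ and $\pi P^N=\pi$, we get

$$
c\,(m-mP)=\pi_{B^c}-\pi_{B^c}P^N=\pi_BP^N-\pi_B .
$$

On $B^c$, the right side equals $\pi_BP^N$, which is at least $c\mu_*$ by (8). Lemma 4 now gives (4), and also (6) with $H=MN/c$. ∎

## 8. Proof of Theorem 3

The proof in [4] goes through drift functions. We instead adapt the classical formula for the mean hitting time from stationarity [1, Section 2.2].

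By (A5), assumption (A1) holds with $\mu_*=\pi$. If $\pi(B)=0$, apply Lemma 5. Otherwise, choose $R<\infty$ so that $S=\{x\in B:\xi(x)\le R\}$ has $\pi(S)>0$. Then $P^j(x,S)\le\pi(S)+R\rho^j$ for all $x\in S$ and $j\ge0$.

Let $\{Y_n\}$ be a stationary chain with kernel $P$, and let $\tau=\inf\{n\ge0:Y_n\in S\}$. Splitting according to the value of $\tau$ gives

$$
\pi(S)=\mathbf P(Y_n\in S)\le\sum_{k=0}^n\mathbf P(\tau=k)\bigl(\pi(S)+R\rho^{n-k}\bigr).
$$

Equivalently,

$$
\pi(S)\,\mathbf P(\tau>n)\le R\sum_{k=0}^n\mathbf P(\tau=k)\rho^{n-k}.
$$

Summing over $n\ge0$ yields $\pi(S)\mathbf E(\tau)\le R/(1-\rho)$. Since $\tau_B\le\tau$, assumption (A2) holds, and Theorem 1 applies. ∎

## 9. Application to adaptive MCMC algorithms

### 9.1. Setup and statement

Let $\mathcal X\subseteq\mathbf R^d$ be open, and let $\mathcal Y$ be a compact metric space. Let $P_\gamma$, $\gamma\in\mathcal Y$, be kernels with stationary distribution $\pi$ that satisfy (1) and (2). Suppose that $P_\gamma(x,\cdot)=P(x,\cdot)$ for $x\notin K$, where $P$ is a fixed kernel with stationary distribution $\pi$ satisfying (1).

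The algorithm starts at $x_0\in K$. At time $n$, it chooses $\Gamma_n\in\mathcal Y$ using the past, and draws $X_{n+1}$ from $P_{\Gamma_n}(X_n,\cdot)$. Our proofs used (2) only for $x\in B\setminus K$, so they apply to this process.

As in [4], assume that there are positive constants $M',\epsilon',\delta$ and a bounded rectangle $J$, with $C\subseteq J\subseteq\mathcal X$, such that

$$
P(x,dy)\le M'\,dy\qquad\text{for }x\in B\setminus K,\ y\in C, \tag{9}
$$

$$
P(x,dy)\ge\epsilon'\,dy\qquad\text{for }x,y\in J\text{ with }|x-y|<\delta. \tag{10}
$$

**(A6)** The distribution $\pi$ has a continuous positive density, also written $\pi$. Either the $P_\gamma$ have densities $q_\gamma(x,y)$, or they are Metropolis–Hastings kernels with proposal densities $q_\gamma(x,y)$. In both cases, $q$ is continuous in $(x,y,\gamma)$.

Put $\Delta_n(x,\gamma)=\|P_\gamma^n(x,\cdot)-\pi\|$ and $T_\theta(x,\gamma)=\inf\{n\ge1:\Delta_n(x,\gamma)\le\theta\}$. *Containment* means that $\{T_\theta(X_n,\Gamma_n)\}$ is bounded in probability for each $\theta>0$. *Diminishing adaptation* means that $\sup_x\|P_{\Gamma_{n+1}}(x,\cdot)-P_{\Gamma_n}(x,\cdot)\|\to0$ in probability. By [7, Theorem 2], these two conditions together imply that the law of $X_n$ converges to $\pi$ in total variation.

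**Theorem 6** (cf. [4, Theorem 21]). *Assume (9), (10) and (A6). Suppose that $B$ lies in a compact subset of $\mathcal X$, which is automatic if $\mathcal X=\mathbf R^d$. Then containment holds. Under diminishing adaptation, the law of $X_n$ therefore converges to $\pi$ in total variation.*

### 9.2. Proof of Theorem 6

We first verify (6). If $C$ has Lebesgue measure zero, then (9) keeps the process in $B$, and (6) is trivial. Otherwise $\pi(C)>0$, and (9) gives (A1) with $\mu_*$ uniform on $C$. Also $\pi(B)>0$, since $B$ contains a ball.

Cut $J$ into $k^d$ congruent cells, each of volume $v$ and diameter less than $\delta/2$. By (10), $P(x,dy)\ge\epsilon'dy$ whenever the cells of $x$ and $y$ touch or coincide. Any two cells are joined by exactly $k$ such steps, so

$$
P^k(x,dy)\ge(\epsilon'v)^{k-1}\epsilon'\,dy,\qquad x,y\in J.
$$

Thus (A3) holds with $\nu_*=\mu_*$, and Theorem 2 gives (6).

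The rest is the continuity and compactness argument of [4, 7], which we include for completeness. Write

$$
P_\gamma(x,dy)=r_\gamma(x)\delta_x(dy)+p_\gamma(x,y)\,dy .
$$

Here $p=q$ in the first case of (A6), and $p_\gamma(x,y)=\min\{q_\gamma(x,y),\,\pi(y)q_\gamma(y,x)/\pi(x)\}$ in the second. By Scheffé's lemma, $(x,\gamma)\mapsto q_\gamma(x,\cdot)$ is continuous into $L^1$. Since $p$ is continuous and $0\le p\le q$, generalized dominated convergence gives the same for $p$. Hence $r_\gamma(x)$ is continuous as well.

The map $(f,\gamma)\mapsto fP_\gamma$ is continuous from $L^1\times\mathcal Y$ to $L^1$, by dominated convergence in

$$
\|f'P_{\gamma'}-fP_\gamma\|_1\le\|f'-f\|_1+2\int|f(z)|\,\|P_{\gamma'}(z,\cdot)-P_\gamma(z,\cdot)\|\,dz .
$$

Now $P^n_\gamma(x,\cdot)$ is the sum of $r_\gamma(x)^n\delta_x$ and a measure with density $f_n$, where $f_0=0$ and $f_{n+1}=r_\gamma(x)^np_\gamma(x,\cdot)+f_nP_\gamma$. By induction, $f_n\in L^1$ depends continuously on $(x,\gamma)$. So does $\Delta_n(x,\gamma)=\int(\pi-f_n)^+\,dy$.

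Given $\alpha>0$, use (6) to choose a compact set $E$ with $B\subseteq E\subseteq\mathcal X$ and $\mathbf P(X_n\notin E)\le\alpha$ for all $n$. The functions $\Delta_n$ decrease to $0$, by stationarity and (1). By Dini's theorem, they do so uniformly on $E\times\mathcal Y$. Thus each $T_\theta$ is bounded on $E\times\mathcal Y$, which proves containment. ∎

### 9.3. The compactness hypothesis

The hypothesis on $B$ is not stated in [4, Theorem 21], but its Proposition 23 passes from bounded sets to compact subsets of $\mathcal X$. The following example shows that some such hypothesis is needed.

**Example 2.** Let $\mathcal X=\bigcup_{i\ge1}I_i$, where $I_i=(2^{-i},2^{1-i})$, and let $\pi$ be Lebesgue measure. Take $K=\mathcal X$, $D=1$ and $\mathcal Y=\{0,1\}$.

From $I_i$, the kernel $P_\gamma$ updates the index $i$ and then draws a uniform point of the corresponding interval. The probabilities of moving to $i+1$ and to $i-1$ are $(0.45,\,0.1)$ if $i\equiv\gamma\pmod 2$, and $(0.05,\,0.9)$ otherwise. The index stays put with the remaining probability, and moves to $0$ are suppressed.

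Each index chain is irreducible, aperiodic and reversible for the weights $2^{-i}$, so (1) holds. The densities are locally constant, so (A6) holds. With $P=P_0$ and $J=I_1$, condition (10) holds, and (9) is vacuous.

Let $\Gamma_n$ be the parity of the current index. Then the index tends to infinity almost surely. Since $\pi(I_1)=1/2$, we have $T_{1/4}(x,\gamma)\ge i-1$ for $x\in I_i$, so containment fails.
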